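\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\res}{\mathbin{\llcorner}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Prescribed mean curvature in rough domains]{Existence, uniqueness and a Fatou theorem for the prescribed mean curvature equation in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

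\subjclass[2020]{Primary: 35J93, 49Q20. Secondary: 49Q10, 53A10, 76B45}
\keywords{Prescribed mean curvature; Cheeger problem; capillarity; Young's law; Fatou theorem; De Giorgi measure}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for the existence, and for the uniqueness up to vertical translations, of solutions to the prescribed mean curvature equation in an arbitrary bounded domain of $\R^n$. They are Giusti's conditions, with the perimeter replaced by an explicit ``inner perimeter''. In every domain of finite inner perimeter we prove that the Concus--Finn condition characterizes the solvability of the zero-gravity capillary problem, for any measurable contact angle. In the same domains we prove a Fatou theorem: the Gauss map of every solution has an approximate limit at almost every point of the reduced boundary, and this limit is nontangential if the domain is Lipschitz. In particular, Young's law holds pointwise almost everywhere in all dimensions.
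\end{abstract}

\maketitle

\section*{Introduction}

Given a bounded, connected open set $\Omega\subset\R^n$, $n\ge2$, and a bounded, locally Lipschitz function $H$ on $\Omega$, the prescribed mean curvature equation for $u\in C^2(\Omega)$ reads
\begin{equation}\tag{PMC}\label{PMC}
\dv Tu=H\quad\text{in }\Omega,\qquad Tu:=\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\,.
\end{equation}
For $n=2$ and constant $H$ it describes the surface of a weightless liquid in the tube $\Omega\times\R$. The angle $\gamma$ between this surface and the wall is then prescribed by Young's law
\begin{equation}\tag{Y}\label{Y}
Tu\cdot\nu_\Omega=\cos\gamma\quad\text{on }\de\Omega\,,
\end{equation}
see \cite{Finn}. Three basic questions are when a solution exists, when it is unique, and in what sense it has a contact angle.

For smooth domains the first two were answered by Giusti \cite{G78}. A solution of \eqref{PMC} exists if and only if $|\int_AH|<P(A)$ for all proper subsets $A$ of $\Omega$, where $P$ is the perimeter. It is unique up to vertical translations if and only if $|\int_\Omega H|=P(\Omega)$, and its graph is then vertical at the boundary. For a positive constant $H$, the two conditions together say that $\Omega$ is a \emph{minimal Cheeger set}, that is, the only minimizer of $P(A)/|A|$ among its subsets, and that $H$ equals the minimum value $h(\Omega)$. For a general contact angle, a necessary condition of the same kind was found by Concus and Finn \cite{CF}. Its sufficiency is known for piecewise smooth domains, under restrictions at the corners \cite{Finn,Tam}.

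Leonardi and Saracco \cite{LSa} extended Giusti's theorem to \emph{weakly regular} domains, which satisfy $P(\Omega)=\Hn^{n-1}(\de\Omega)$ and a trace inequality; see also \cite{Sar}. In \cite{LSb} they asked whether this assumption is optimal. They built a minimal Cheeger set with a fat Cantor set in its boundary, and concluded that the characterization does not survive without weak regularity. This left open what governs existence and uniqueness in a general domain.

Less is known about the third question. The regularity theory of De Philippis and Maggi \cite{DM} gives \eqref{Y} almost everywhere along the contact line if the container is $C^{1,1}$ and $\cos\gamma$ is Lipschitz with values in $(-1,1)$. In rough domains \eqref{Y} is understood through the weak normal trace, which for a general vector field is not a pointwise limit. Leonardi and Saracco \cite{LSc} proved that $Tu$ does have a pointwise trace when $n=2$, $\Omega$ is weakly regular and $u$ is vertical. Their proof rests on a rigidity property of divergence-free fields which, as they show, fails for $n\ge4$. The question is also related to one of Nitsche \cite{Nit}, who asked for a Fatou theorem for the minimal surface equation. For the values of $u$ in a disk, this was obtained by Collin and Rosenberg \cite{CR}.

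Here we answer the first two questions in every bounded domain, and the third in every domain whose wall has finite area. The area in question is the \emph{inner perimeter}, defined for $A\subset\Omega$ by
\[
P^*(A):=P(A)+\sigma\big(\de\Omega\cap A^{(1)}\big)\,,
\]
where $A^{(1)}$ is the set of points of density one for $A$, and $\sigma$ is the measure introduced by De Giorgi for thin obstacle problems \cite{DCP}. In Section \ref{sec:inner} we show that $P^*(A)$ is the least perimeter needed to approximate $A$ by compact subsets of $\Omega$. This is a version of the relaxation theorems of \cite{DCP,CDLP}. For $A=\Omega$ it was obtained, up to dimensional constants, in \cite{GHL}, after \cite{Sch,CLT}.

In Section \ref{sec:existence} we prove, with no assumption on $\de\Omega$, that \eqref{PMC} is solvable if and only if
\begin{equation}\label{eq:giusti}
\Big|\int_AH\,dx\Big|<P^*(A)\qquad\text{whenever }A\subset\Omega,\quad 0<|A|<|\Omega|\,,
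\end{equation}
and that the solution is unique up to vertical translations if and only if equality holds for $A=\Omega$ (Theorem \ref{thm:giusti}). Thus every minimal Cheeger set carries a graph of mean curvature $h(\Omega)$, and this graph is unique exactly when $\Hn^{n-1}(\de\Omega\cap\Omega^{(1)})=0$. We also prove that the Concus--Finn condition is necessary and sufficient whenever $P^*(\Omega)<\infty$, for any measurable contact angle (Theorem \ref{thm:cap}). Solutions are found by minimizing the area minus the pairing with a field $X$ such that $\dv X=H$. Functionals of this form appear in \cite{BBG} with $\|X\|_\infty<1$, while we have to reach the borderline case $\|X\|_\infty=1$.

Then, in Section \ref{sec:fatou} we prove the Fatou theorem (Theorem \ref{thm:fatou}). Let $P^*(\Omega)<\infty$ and let $u$ be \emph{any} solution of \eqref{PMC}, with no boundary condition and no bound on $u$ or on its area. We show that $Tu$ has an approximate limit at almost every point of the reduced boundary, and that the normal component of the limit is the weak normal trace. Moreover, at almost every such point either the graph becomes tangent to the wall, or $\nabla u$ has a finite limit. The result of \cite{LSc} on capillary graphs is the planar, vertical case. To our knowledge, for $n\ge3$ the theorem is new even for the minimal surface equation in a ball.

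The proof of the Fatou theorem has two parts. First, the vertical translates of the graph foliate $\Omega\times\R$, and their blow-ups are capillary minimizers filling a half-space. We combine \cite{DM} with a continuity argument in the scale, in the spirit of Preiss \cite{Pre}, to show that at almost every point all blow-ups are flat. Second, we show that they cannot rotate from one scale to another. In Lipschitz domains this comes from a Rellich identity on sawtooth regions, as in the linear theory of Jerison and Kenig \cite{JK}. The general case is reduced to that one by constructing a minimal graph, over a Lipschitz domain, that shares most of its boundary values with $u$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Omega\subset\R^n$ is open and bounded, and $H$ is bounded and locally Lipschitz in $\Omega$. We call $\Omega$ a \emph{domain} if it is connected. We do not identify $\Omega$ with its measure-theoretic interior, so cracks are allowed. A measurable set $A\subset\Omega$ is \emph{proper} if $0<|A|<|\Omega|$.

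For sets of finite perimeter and $BV$ functions we refer to \cite{AFP,Mag}. We write $\theta(A)(x)$ for the Lebesgue density of $A$ at $x$, $A^{(\alpha)}$ for the set where it equals $\alpha$, $\de^eA$ for the complement of $A^{(0)}\cup A^{(1)}$, $\de^*A$ for the reduced boundary and $\nu_A$ for the outer normal. A function $f$ on $\Omega$ has \emph{approximate limit} $a$ at $x\in\de^*\Omega$ if, for each neighbourhood $V$ of $a$, the set $\{y\in\Omega:f(y)\notin V\}$ has density zero at $x$. On a boundary, ``almost everywhere'' refers to surface measure.

\begin{defin}[De Giorgi measure]
For $K\subset\R^n$ and $\e>0$ we set
\[
\sigma_\e(K):=\inf\big\{P(B)+|B|/\e:\ B\supset K\text{ open}\big\},\qquad \sigma(K):=\sup_{\e>0}\sigma_\e(K)\,.
\]
\end{defin}

\begin{thm}[\cite{DCP,CDLP}]\label{thm:sigma}
The set function $\sigma$ is a Borel measure, and $c\Hn^{n-1}\le\sigma\le C\Hn^{n-1}$ with positive dimensional constants. On countably $\Hn^{n-1}$-rectifiable Borel sets, $\sigma=2\Hn^{n-1}$.
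\end{thm}

\begin{defin}[Inner perimeter]
For $A\subset\Omega$ of finite perimeter we set
\begin{equation}\label{eq:Pstar}
P^*(A):=P(A)+\sigma\big(\de\Omega\cap A^{(1)}\big)=P(A;\Omega)+\int_{\de\Omega}\theta(A)\,d\sigma\,,
\end{equation}
and $P^*(A):=\infty$ otherwise. If $P^*(\Omega)<\infty$ we define the finite measures
\[
\omega=\omega_\Omega:=\theta(\Omega)\,\sigma\res\de\Omega=\Hn^{n-1}\res\de^*\Omega+\omega^s,\qquad \omega^s:=\sigma\res\big(\de\Omega\cap\Omega^{(1)}\big)\,.
\]
\end{defin}

The equalities follow from Theorem \ref{thm:sigma} and the structure theorems of De Giorgi and Federer. Note that $P^*(\Omega)<\infty$ as soon as $\Hn^{n-1}(\de\Omega)<\infty$. We shall use the following regularity results.

\begin{thm}[\cite{Gia,G78}]\label{thm:interior}
If $u\in BV_{loc}(\Omega)$ minimizes $\int\sqrt{1+|Du|^2}+\int Hu$ with respect to compactly supported perturbations, then $u$ is of class $C^2$ and solves \eqref{PMC}.
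\end{thm}

\begin{thm}[{\cite[Theorem 17.4]{G84}, \cite[Theorems 21.14 and 26.6]{Mag}}]\label{thm:minsets}\
\begin{itemize}
\item[(i)] A nonempty, locally perimeter minimizing set in $\R^{n+1}$ that is contained in a half-space is a half-space.
\item[(ii)] Let $E_k$ be $(\Lambda,r_0)$-minimizers of the perimeter in a ball, converging in measure to $E$, and let $z_k\in\de^*E_k$ converge to a point $z$ of the ball. Then $z$ lies in the support of $|D\chi_E|$. If $z\in\de^*E$, then $\nu_{E_k}(z_k)\to\nu_E(z)$.
\end{itemize}
\end{thm}

The next statement collects the partial regularity and $\e$-regularity theorems of \cite{DM}. See Theorems 1.10 and 3.1 there, and the reduction to zero adhesion coefficient in the last section of that paper.

\begin{thm}[De Philippis--Maggi]\label{thm:DM}
Let $\Pi\subset\R^{n+1}$ be an open half-space with outer normal $\nu$, and let $|\beta|<1$. Suppose that $E\subset\Pi$ locally minimizes $P(E;\Pi)+\beta P(E;\de\Pi)$ among subsets of $\Pi$, and let $M$ be the closure of $\Pi\cap\de^*E$.
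\begin{itemize}
\item[(i)] $\Hn^{n-1}$-almost every $z\in M\cap\de\Pi$ is regular, that is, $M$ is a $C^1$ hypersurface with boundary near $z$ and $\nu_E(z)\cdot\nu=\beta$.
\item[(ii)] There are $\e_1,\rho_1,C>0$, depending on $n$ and $\beta$, with the following property. If $z\in M\cap\de\Pi$ and
\[
\int_{\Pi\cap\de^*E\cap B_R(z)}(1-\nu_E\cdot e)\,d\Hn^n\le\e_1R^n
\]
for some unit vector $e$, then $\nu_E$ is $\frac12$-H\"older continuous on $M\cap B_{\rho_1R}(z)$ with constant $CR^{-1/2}$.
\end{itemize}
\end{thm}

\section{The inner perimeter and a Gauss--Green formula}\label{sec:inner}

In this section we identify $P^*$ with a relaxed perimeter, which shows in particular that it is lower semicontinuous. The last step of the proof is close to the covering arguments of \cite{CLT,GHL}.

\begin{prop}\label{prop:relax}
For every measurable $A\subset\Omega$,
\[
P^*(A)=\inf\Big\{\liminf_jP(A_j):\ A_j\subset\subset\Omega,\ |A_j\Delta A|\to0\Big\}\,.
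\]
If $P^*(\Omega)<\infty$, there are $\zeta_j\in C_c^\infty(\Omega)$ such that
\begin{equation}\label{eq:cutoff}
0\le\zeta_j\le1,\qquad \zeta_j\to1\ \text{ a.e. in }\Omega,\qquad |\nabla\zeta_j|\,dx\rightharpoonup\omega\ \text{ in }\R^n.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} Let $A_j\subset\subset\Omega$ converge to $A$, with $|D\chi_{A_j}|\rightharpoonup\mu$ for a finite measure $\mu$. We claim that
\begin{equation}\label{eq:lower}
\mu\ge|D\chi_A|+\sigma\res\big(\de\Omega\cap A^{(1)}\big)\,.
\end{equation}
The two measures on the right are mutually singular, and $\mu\ge|D\chi_A|$. A Borel set of infinite $\Hn^{n-1}$-measure has compact subsets of arbitrarily large finite measure \cite[2.10.47--48]{Fed}. So it suffices to prove $\sigma(K)\le\mu(K)$ for compact $K\subset\de\Omega\cap A^{(1)}$ with $\Hn^{n-1}(K)<\infty$.

Take $\eta\in C^1_c(\R^n;[0,1])$ equal to $1$ near $K$, and set $w_j=\eta\chi_{A\setminus A_j}$. Then $w_j\to0$ in $L^1$, the Lebesgue value of $w_j$ is $1$ at every point of $K$, and
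\[
\limsup_j|Dw_j|(\R^n)\le\int\eta\,d(\mu+|D\chi_A|)\,.
\]
Fix $\delta\in(0,\frac12)$. A fine enough mollification of $w_j$ exceeds $1-\delta$ on $K$, outside a set of $\sigma$-measure less than $\delta$. By the coarea formula, one of its superlevel sets at a level in $(\delta,1-\delta)$ has perimeter at most $|Dw_j|(\R^n)/(1-2\delta)$. Its volume is at most $\|w_j\|_1/\delta$. Since $\sigma_\e$ is subadditive, letting $j\to\infty$ and then $\delta\to0$ gives $\sigma_\e(K)\le\int\eta\,d(\mu+|D\chi_A|)$. We let $\e\to0$ and $\eta\downarrow\chi_K$ to obtain \eqref{eq:lower}.

\emph{Step 2.} Let $P^*(A)<\infty$ and $\delta>0$. Let $f_k$ be radial mollifications of $\chi_A$. By the coarea formula there is $t\in(\frac12,1)$ such that, along a subsequence, the sets $F_k=\{f_k>t\}$ converge to $A$ in measure and in perimeter. From $P(A\cap F_k)\le P(A)+P(F_k)-P(A\cup F_k)$ we get $\limsup_kP(A\cap F_k)\le P(A)$. Since $f_k\to\frac12$ on $\de^*A$, we also have $\sigma(\de^eA\cap\overline{F_k})\to0$. For large $k$ we can thus find an open set $B$ containing $\de\Omega\cap A^{(1)}$ and $\de^eA\cap\overline{F_k}$, such that $A'=(A\cap F_k)\setminus B$ satisfies
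\[
|A\setminus A'|<\delta,\qquad P(A')<P^*(A)+\delta\,.
\]
By construction, $A'$ has density zero at every point of $\de\Omega$.

\emph{Step 3.} Let $O_s$ be the $s$-neighbourhood of $\de\Omega$. Then $P(A';O_s)$ and $|A'\cap O_s|$ tend to $0$ with $s$. If $x\in\de\Omega$ and $A'$ fills more than half of $B_s(x)$, it fills exactly half of some $B_r(x)$ with $r<s$. The relative isoperimetric inequality then gives $r^{n-1}\le CP(A';B_r(x))$. By Vitali's lemma, all such points are covered by open balls of radii at most $5s$ and total perimeter at most $CP(A';O_s)$.

Let $\{x_i\}$ be a maximal $\frac s2$-separated subset of the remaining points of $\de\Omega$. The same inequality gives $|A'\cap B_s(x_i)|\le CsP(A';B_s(x_i))$. Hence for some $\rho_i\in(\frac s2,s)$,
\[
\Hn^{n-1}\big((A')^{(1)}\cap\de B_{\rho_i}(x_i)\big)\le CP(A';B_s(x_i))\,.
\]
The balls $B_s(x_i)$ have bounded overlap. The balls of the first family and the balls $B_{\rho_i}(x_i)$ cover $\de\Omega$. Removing a finite subcover from $A'$ leaves a set compactly contained in $\Omega$, of perimeter at most $P(A')+CP(A';O_s)$. Letting $s\to0$ and $\delta\to0$ proves the formula.

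Finally, for $A=\Omega$ and an optimal sequence, both sides of \eqref{eq:lower} have the same mass. Thus $|D\chi_{A_j}|\rightharpoonup\omega$, and fine mollifications of $\chi_{A_j}$ satisfy \eqref{eq:cutoff} along a subsequence.
\end{proof}

For the rest of this section let $P^*(\Omega)<\infty$. If $\phi\in BV(\Omega)$ is bounded, then $\zeta_j\phi$ is bounded in $BV(\R^n)$, so that $\phi\chi_\Omega\in BV(\R^n)$. Hence $\phi$ has an approximate limit almost everywhere on $\de^*\Omega$. We call it the \emph{trace} and still denote it by $\phi$. Moreover, the limit
\[
\phi^*(x):=\lim_{r\to0}\frac1{|B_r|}\int_{\Omega\cap B_r(x)}\phi\,dy
\]
exists $\Hn^{n-1}$-almost everywhere, and $|\phi^*|\le\|\phi\|_\infty\theta(\Omega)$.

\begin{lem}[Gauss--Green formula]\label{lem:GG}
Let $X$ be a continuous field in $\Omega$ with $|X|\le1$ and bounded divergence. There is a Borel function $\beta_X:\de\Omega\to[-1,1]$ such that $\int_\Omega\dv(\eta X)\,dx=\int\eta\beta_X\,d\omega$ for all $\eta\in C^1(\R^n)$. For all such $\eta$ and all bounded $\phi\in BV(\Omega)$,
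\begin{equation}\label{eq:GG}
\Big|\int_\Omega X\cdot D(\eta\phi)+\int_\Omega\eta\phi\dv X\,dx-\int_{\de^*\Omega}\eta\phi\beta_X\,d\Hn^{n-1}\Big|\le\|\phi\|_\infty\int|\eta|\,d\omega^s .
\end{equation}
\end{lem}

\begin{proof}
We have
\[
\int_\Omega\zeta_j\,X\cdot D(\eta\phi)+\int_\Omega\zeta_j\eta\phi\dv X\,dx=-\int_\Omega\eta\phi\,X\cdot\nabla\zeta_j\,dx\,.
\]
As $\omega(\Omega)=0$, we have $\zeta_j\to1$ in $W^{1,1}_{loc}(\Omega)$. Replacing $\zeta_j$ by $\zeta_j+(1-\zeta_j)\psi_j$, with cut-off functions $\psi_j$ that exhaust $\Omega$ slowly enough, we may assume that $\zeta_j=1$ on any given compact subset of $\Omega$ for large $j$. Hence the measures $-\phi X\cdot\nabla\zeta_j\,dx$ converge to a measure $\lambda_\phi$, and $\int\eta\,d\lambda_\phi$ is the sum of the first two terms in \eqref{eq:GG}. This measure is linear in $\phi$, and $|\lambda_\phi|\le\|\phi\|_\infty\omega$. We define $\beta_X$ by $\lambda_1=\beta_X\omega$.

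Let $\psi\in BV(\Omega)$ with $0\le\psi\le1$. By lower semicontinuity applied to $\zeta_j\psi$, any limit of $\psi|\nabla\zeta_j|\,dx$ is at least $\psi\Hn^{n-1}$ on $\de^*\Omega$. The same holds for $1-\psi$, and the two limits add up to $\omega$. So equality holds on $\de^*\Omega$. Taking for $\psi$ a multiple of $|\phi-c|$, we find $|\lambda_\phi-c\lambda_1|\le|\phi-c|\Hn^{n-1}$ on $\de^*\Omega$ for every rational $c$. Therefore $\lambda_\phi=\phi\beta_X\Hn^{n-1}$ on $\de^*\Omega$, and \eqref{eq:GG} follows.
\end{proof}

If $u$ solves \eqref{PMC} we write $\beta_u$ for $\beta_{Tu}$. On $\de^*\Omega$ this is the weak normal trace of $Tu$. We shall often use that
\begin{equation}\label{eq:elementary}
|\nabla u|-1\le Tu\cdot\nabla u\le|\nabla u|\,.
\end{equation}
Testing \eqref{PMC} with $\zeta_j\Psi(u)$ and using \eqref{eq:elementary}, we get
\begin{equation}\label{eq:trunc}
\Psi(u)\in W^{1,1}(\Omega)\qquad\text{for every bounded, monotone, Lipschitz function }\Psi.
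\end{equation}

\section{Existence and uniqueness in an arbitrary bounded domain}\label{sec:existence}

In this section $\Omega$ is a bounded domain. We first give the weak form of \eqref{Y}.

\begin{defin}[Capillary problem]
Let $P^*(\Omega)<\infty$ and let $\beta:\de\Omega\to[-1,1]$ be a Borel function. A solution $u$ of \eqref{PMC} solves the \emph{capillary problem with datum $\beta$} if
\begin{equation}\label{eq:cap}
\int_\Omega(Tu\cdot\nabla\phi+H\phi)\,dx=\int_{\de\Omega}\beta\phi^*\,d\sigma\qquad\forall\,\phi\in W^{1,1}(\Omega)\cap L^\infty(\Omega)\,.
\end{equation}
It is \emph{vertical} if this holds with $\beta\equiv1$ or with $\beta\equiv-1$.
\end{defin}

On $\de^*\Omega$ one has $\phi^*\sigma=\phi\Hn^{n-1}$, so for Lipschitz domains \eqref{eq:cap} is the usual weak formulation. On a smooth crack, the right-hand side involves the sum of the two traces of $\phi$. Smooth test functions show that \eqref{eq:cap} implies $\beta_u=\beta$ at $\omega$-almost every point.

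\begin{thm}\label{thm:giusti}
Let $\Omega$ be any bounded domain. Then \eqref{PMC} has a solution if and only if \eqref{eq:giusti} holds. In this case the following are equivalent:
\begin{itemize}
\item[(i)] the solution is unique up to vertical translations;
\item[(ii)] $|\int_\Omega H\,dx|=P^*(\Omega)$;
\item[(iii)] $P^*(\Omega)<\infty$ and there is a vertical solution.
\end{itemize}
If they fail, there are infinitely many solutions, no two of which differ by a constant.
\end{thm}

\begin{thm}\label{thm:cap}
Let $P^*(\Omega)<\infty$. The capillary problem with datum $\beta$ has a solution if and only if the functional
\[
\Phi(A):=P(A;\Omega)-\int_{\de\Omega}\beta\,\theta(A)\,d\sigma+\int_AH\,dx
\]
vanishes for $A=\Omega$ and is positive on every proper set of finite perimeter. The solution is unique up to vertical translations.
\end{thm}

Let us spell out the case of constant mean curvature. By Proposition \ref{prop:relax} and compactness,
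\[
h^*(\Omega):=\inf_{A\subset\subset\Omega}\frac{P(A)}{|A|}=\min_{A\subset\Omega}\frac{P^*(A)}{|A|}\,.
\]
Since $P^*\ge P$, Theorem \ref{thm:giusti} gives at once the following.

\begin{cor}\label{cor:cheeger}
Let $H\ge0$ be constant. Modulo vertical translations, \eqref{PMC} has infinitely many solutions if $H<h^*(\Omega)$, and none if $H>h^*(\Omega)$. For $H=h^*(\Omega)$ it has exactly one if $\Omega$ is the only minimizer of $P^*(A)/|A|$, and none otherwise.

If $\Omega$ is a minimal Cheeger set, then \eqref{PMC} is solvable with $H=h(\Omega)$. The solution is unique if and only if $\Hn^{n-1}(\de\Omega\cap\Omega^{(1)})=0$.
\end{cor}

\begin{rem}
Let $\Omega_\e$ be the minimal Cheeger set of \cite[Section 2]{LSb}. Up to a null set, its boundary points of density one form a fat Cantor set $C^\e$ in a line. Thus $P^*(\Omega_\e)=P(\Omega_\e)+2\Hn^1(C^\e)$. It was suggested in \cite{LSb} that uniqueness might hold when $H|\Omega_\e|$ equals $P(\Omega_\e)$ or $P(\Omega_\e)+\Hn^1(C^\e)$. By Theorem \ref{thm:giusti} it holds for neither value, because the Cantor set has to be counted once from each side.
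\end{rem}

The proofs of the two theorems rely on one existence result. Let $X$ be a measurable field with $|X|\le1$ and $\dv X=H$ in $\Omega$. For $v\in BV_{loc}(\Omega)$, Anzellotti's pairing $(X,Dv):=\dv(vX)-vH$ is a measure with $|(X,Dv)|\le\|X\|_\infty|Dv|$. It equals $X\cdot Dv$ if $X$ is continuous or $v\in W^{1,1}_{loc}(\Omega)$, see \cite{Anz}. We define
\[
\cD_X(v):=\big(|Dv|-(X,Dv)\big)(\Omega),\qquad \cF_X(v):=\big(\sqrt{1+|Dv|^2}-(X,Dv)\big)(\Omega)\,.
\]
These are the masses of nonnegative measures, they do not change if a constant is added to $v$, and $\cD_X\le\cF_X$. We have
\begin{equation}\label{eq:sup}
\cD_X(v)=\sup\Big\{\int\eta\,d|Dv|+\int v\,(\eta H+X\cdot\nabla\eta)\,dx:\ \eta\in C^1_c(\Omega;[0,1])\Big\}\,,
\end{equation}
and similarly for $\cF_X$. Hence both functionals are lower semicontinuous in $L^1_{loc}$. Also, a bound on $\cD_X$ and a bound in $L^1_{loc}$ together give a bound in $BV_{loc}$. Writing $\cD_X(A)=\cD_X(\chi_A)$, the coarea formula yields $\cD_X(v)=\int_\R\cD_X(\{v>t\})\,dt$.

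We call $X$ \emph{strict} if $\cD_X(A)>0$ for every proper set $A$ of locally finite perimeter in $\Omega$. As $\Omega$ is connected, this is the case if $\|X\|_\infty<1$, or if $X$ is continuous and $|X|<1$.

\begin{lem}[Poincar\'e inequality]\label{lem:poincare}
If $X$ is strict and $U\subset\subset\Omega$ is open, then
\[
\min_{c\in\R}\int_U|v-c|\,dx\le C\,\cD_X(v)\qquad\forall\,v\in BV_{loc}(\Omega)\,,
\]
with $C$ independent of $v$.
\end{lem}

\begin{proof}
Taking for $c$ a median of $v$ in $U$ and using the coarea formula, it suffices to prove $\min\{|U\cap A|,|U\setminus A|\}\le C\cD_X(A)$. Suppose that this fails for $A_j$ with $C=j$. Then $\cD_X(A_j)\to0$, and a subsequence of $A_j$ converges to a set $A$ with $\cD_X(A)=0$. By strictness, $A=\emptyset$ or $A=\Omega$. Since $\cD_{-X}(\Omega\setminus A_j)=\cD_X(A_j)$, we may assume that $|A_j|\to0$.

Fix a ball $B_{2r}(x)\subset\subset\Omega$ and set $m(\rho)=|A_j\cap B_\rho(x)|$. Letting $\eta$ tend to $\chi_{B_\rho(x)}$ in \eqref{eq:sup}, we get for almost every $\rho<2r$
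\[
P(A_j\cap B_\rho(x))\le\cD_X(A_j)+\|H\|_\infty m(\rho)+2m'(\rho)\,.
\]
For large $j$ the isoperimetric inequality gives $c\,m^{1-1/n}\le\cD_X(A_j)+2m'$. If $c\,m(r)^{1-1/n}>2\cD_X(A_j)$, then $(m^{1/n})'\ge c/(4n)$ on $(r,2r)$, which is impossible for large $j$. Hence $|A_j\cap B_r(x)|\le C\cD_X(A_j)$ for large $j$. Covering $U$ by finitely many such balls, we reach a contradiction.
\end{proof}

\begin{prop}\label{prop:neumann}
If $X$ is strict, there is a solution $u$ of \eqref{PMC} such that
\begin{equation}\label{eq:sameflux}
\int_\Omega(Tu-X)\cdot\nabla\phi\,dx=0\qquad\forall\,\phi\in W^{1,1}(\Omega)\,.
\end{equation}
\end{prop}

\begin{proof}
We have $\cF_X(0)=|\Omega|<\infty$. Take a minimizing sequence for $\cF_X$ with zero mean on a fixed ball. By Lemma \ref{lem:poincare} it is bounded in $L^1_{loc}$, hence in $BV_{loc}$, so a minimizer $u$ exists. If $w$ has compact support, then $-(X,Dw)(\Omega)=\int Hw$. Thus Theorem \ref{thm:interior} applies to $u$. Finally, differentiating $s\mapsto\cF_X(u+s\phi)$ at $s=0$ gives \eqref{eq:sameflux}, by dominated convergence.
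\end{proof}

\subsection{Proofs of Theorems \ref{thm:giusti} and \ref{thm:cap}}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
For bounded $\phi\in BV(\Omega)$ set $\ell(\phi)=\int_{\de\Omega}\beta\phi^*d\sigma-\int_\Omega H\phi$, so that $\Phi(A)=P(A;\Omega)-\ell(\chi_A)$.

\emph{Step 1.} Suppose that a field $X$ with $|X|\le1$ satisfies
\begin{equation}\label{eq:represent}
\int_\Omega X\cdot\nabla\phi\,dx=\ell(\phi)\qquad\forall\,\phi\in W^{1,1}(\Omega)\cap L^\infty(\Omega)\,.
\end{equation}
Then $\dv X=H$. We claim that $\cD_X(A)=\Phi(A)$ whenever $P(A;\Omega)<\infty$. Let $d$ be the distance from $\de\Omega$. The Meyers--Serrin construction gives a bounded $\phi\in W^{1,1}(\Omega)$ such that $w=\chi_A-\phi$ satisfies $\int_\Omega|w|\,d^{-n-1}dx<\infty$. Then $w^*=0$ on $\de\Omega$. Using cut-off functions with gradient of order $1/r$ supported in $\{d<r\}$, we also find $(X,Dw)(\Omega)=-\int Hw=\ell(w)$. Hence $(X,D\chi_A)(\Omega)=\ell(\chi_A)$, as claimed.

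If $u$ is a solution, then $X=Tu$ satisfies \eqref{eq:represent} and is strict. So the conditions on $\Phi$ are necessary.

\emph{Step 2.} Assume these conditions. For bounded, nonnegative $\phi\in BV(\Omega)$, the identity $\phi^*=\int_0^\infty\theta(\{\phi>t\})\,dt$ holds at all Lebesgue points and jump points of $\phi\chi_\Omega$, hence $\sigma$-almost everywhere. Therefore
\[
\ell(\phi)=\int_0^\infty\ell(\chi_{\{\phi>t\}})\,dt\le|D\phi|(\Omega)\,.
\]
Since $\ell(1)=0$, we get $|\ell(\phi)|\le|D\phi|(\Omega)$ for all bounded $\phi\in BV(\Omega)$. The Hahn--Banach theorem provides $X$ with $|X|\le1$ satisfying \eqref{eq:represent}. If $\cD_X(A)=0$, taking $\eta=\zeta_j$ in \eqref{eq:sup} shows that $P(A;\Omega)<\infty$. Then $\Phi(A)=0$ by Step 1, so $A$ is not proper. Thus $X$ is strict, and Proposition \ref{prop:neumann} gives a solution.

\emph{Step 3.} Let $u,v$ be two solutions, and $Z=Tu-Tv$. By \eqref{eq:trunc} we can test \eqref{eq:cap} with a truncation of $u$, and get $\int_{\{|u|<2k\}}Z\cdot\nabla u=0$. By \eqref{eq:elementary} the integrand is at least $-1$. Hence $\int_{\{|u|<2k\}}|Z\cdot\nabla u|\le2|\Omega|$, and likewise for $v$. Now test with $g_k(u)g_k(v)\arctan(u-v)$, where $g_k(t)=\min\{1,(2-|t|/k)_+\}$. This gives
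\[
\int_\Omega g_k(u)g_k(v)\,\frac{Z\cdot\nabla(u-v)}{1+(u-v)^2}\,dx\le\frac{2\pi|\Omega|}k\,.
\]
Since $Z\cdot\nabla(u-v)>0$ wherever $\nabla u\ne\nabla v$, letting $k\to\infty$ shows that $u-v$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:giusti}]
Let $u$ be a solution. For $A\subset\subset\Omega$ one has $\cD_{\pm Tu}(A)=P(A)\pm\int_AH$. By Proposition \ref{prop:relax} and lower semicontinuity, $\cD_{\pm Tu}(A)\le P^*(A)\pm\int_AH$ whenever $P^*(A)<\infty$. Both fields $\pm Tu$ are strict, so \eqref{eq:giusti} is necessary.

Assume now \eqref{eq:giusti}. By Proposition \ref{prop:relax}, $|\int_\Omega H|\le P^*(\Omega)$. Taking $\phi=1$ in \eqref{eq:cap} shows that (iii) implies (ii). All the remaining assertions follow from the next two cases.

\emph{Case 1: (ii) fails.} There is $\kappa<1$ such that $|\int_AH|\le\kappa P(A)$ for all $A\subset\subset\Omega$. Otherwise we would have sets $A_j\subset\subset\Omega$ with $|\int_{A_j}H|/P(A_j)\to1$. Their perimeters are bounded, and their volumes are bounded below by the isoperimetric inequality. A limit set would satisfy $|A|>0$ and $P^*(A)\le|\int_AH|$, which is excluded.

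By the coarea formula and the Hahn--Banach theorem, there is $X$ with $\dv X=H$ and $|X|\le\kappa$. For each harmonic polynomial $p$ with $|\nabla p|<1-\kappa$ on $\overline\Omega$, the field $X+\nabla p$ is strict. Let $u_p$ be the solution given by Proposition \ref{prop:neumann}. If $u_p-u_q$ is constant, then \eqref{eq:sameflux} with $\phi=p-q$ shows that $p-q$ is constant. So there are infinitely many different solutions.

\emph{Case 2: (ii) holds.} Up to a change of sign, $\int_\Omega H=P^*(\Omega)<\infty$. For $\beta\equiv1$, formula \eqref{eq:Pstar} gives $\Phi(A)=P^*(\Omega\setminus A)-\int_{\Omega\setminus A}H$. Hence Theorem \ref{thm:cap} provides a vertical solution.

Let $u,v$ be any two solutions of \eqref{PMC}. The functions $|\nabla\zeta_j|+Tu\cdot\nabla\zeta_j$ are nonnegative, and their integrals $\int(|\nabla\zeta_j|-H\zeta_j)$ tend to $0$. The same holds for $v$, so $(Tu-Tv)\cdot\nabla\zeta_j\to0$ in $L^1$. Testing the two equations with $\zeta_j\arctan(u-v)$, we obtain
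\[
\int_\Omega\zeta_j\,\frac{(Tu-Tv)\cdot\nabla(u-v)}{1+(u-v)^2}\,dx\to0\,.
\]
Therefore $u-v$ is constant.
\end{proof}

\section{A Fatou theorem for the Gauss map}\label{sec:fatou}

In this section $\Omega$ need not be connected. Given a solution $u$ of \eqref{PMC}, we regard its Gauss map
\[
N:=\frac{(\nabla u,-1)}{\sqrt{1+|\nabla u|^2}}
\]
as a unit field on $\Omega\times\R$, with $\dv N=H$. We identify $\R^n$ with $\R^n\times\{0\}$.

\begin{thm}\label{thm:fatou}
Let $P^*(\Omega)<\infty$ and let $u$ be any solution of \eqref{PMC}. At $\Hn^{n-1}$-almost every $x\in\de^*\Omega$ the field $Tu$ has an approximate limit $Tu(x)$, which satisfies
\[
Tu(x)\cdot\nu_\Omega(x)=\beta_u(x)\,,
\]
and one of the following occurs:
\begin{itemize}
\item[(a)] $Tu(x)=\pm\nu_\Omega(x)$;
\item[(b)] $u$ and $\nabla u$ have finite approximate limits at $x$, and the trace of $u$ is approximately differentiable along $\de^*\Omega$ at $x$, with gradient equal to the tangential part of $\nabla u(x)$.
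\end{itemize}
If $\Omega$ is Lipschitz, $Tu(x)$ is the nontangential limit of $Tu$ at almost every $x\in\de\Omega$.
\end{thm}

In particular, the solutions of Theorem \ref{thm:cap} satisfy \eqref{Y} pointwise almost everywhere on $\de^*\Omega$, and the vertical ones satisfy (a). Applying the theorem to the intersections of $\Omega$ with open sets of class $C^1$, one also gets one-sided limits almost everywhere on rectifiable cracks. The proof needs several intermediate results. We begin with the objects that arise by blow-up.

\subsection{Foliated fields in a half-space}

Let $\nu$ be a unit vector, $\Pi=\{z\in\R^{n+1}:z\cdot\nu<0\}$ and $\beta\in[-1,1]$.

\begin{defin}
A \emph{field of flux $\beta$} is a measurable map $\xi:\Pi\to\R^{n+1}$ with $|\xi|\le1$ and
\begin{equation}\label{eq:flux}
\int_\Pi\xi\cdot\nabla\eta\,dz=\beta\int_{\de\Pi}\eta\,d\Hn^n\qquad\forall\,\eta\in C^1_c(\R^{n+1})\,.
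\end{equation}
A \emph{leaf} of $\xi$ is a set $E\subset\Pi$ of locally finite perimeter in $\Pi$, with $|E|>0$ and $|\Pi\setminus E|>0$, such that
\begin{equation}\label{eq:leaf}
\int\eta\,d|D\chi_E|=\int_E\xi\cdot\nabla\eta\,dz\qquad\forall\,\eta\in C^1_c(\Pi)\,.
\end{equation}
We call $\xi$ \emph{foliated} if each point of $\Pi$ lies in the support of $|D\chi_E|$ for some leaf $E$.
\end{defin}

For $\eta\ge0$, the inequality ``$\ge$'' in \eqref{eq:leaf} holds for every set. Hence \eqref{eq:leaf} is preserved when the sets converge in measure and the fields converge weakly$^*$. By submodularity of the perimeter, it is also preserved under intersection of leaves. The leaves of a constant unit field $e$ are sets of the form $\Pi\cap\{z\cdot e<c\}$; we call such sets \emph{flat with normal $e$}. Conversely, suppose that a Lebesgue point $z\in\Pi$ of $\xi$ lies on the boundary of a flat leaf with normal $e$. Blowing up \eqref{eq:leaf} at $z$ gives $\xi(z)\cdot e=1$, that is,
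\begin{equation}\label{eq:lebesgue}
\xi(z)=e\,.
\end{equation}
Note also that $\Pi\setminus E$ is a leaf of $-\xi$, which has flux $-\beta$.

\begin{lem}\label{lem:leaves}
Let $E$ be a leaf of a field $\xi$ of flux $\beta$. Then $E$ has locally finite perimeter in $\R^{n+1}$, and
\begin{equation}\label{eq:leafbdry}
\int_{\Pi\cap\de^*E}\eta\,d\Hn^n+\beta\int_{\de\Pi\cap\de^*E}\eta\,d\Hn^n=\int_E\xi\cdot\nabla\eta\,dz\qquad\forall\,\eta\in C^1_c(\R^{n+1})\,.
\end{equation}
If $|\beta|=1$, then $E$ is flat with normal $\beta\nu$. If $|\beta|<1$, then $E$ is a minimizer as in Theorem \ref{thm:DM}, and it has a regular point on $\de\Pi$.
\end{lem}

\begin{proof}
Let $d(z)=-z\cdot\nu$ and $\kappa_s=\min\{1,(d/s-1)_+\}$. By \eqref{eq:leaf},
\[
\int\eta\kappa_s\,d|D\chi_E|=\int_E\kappa_s\,\xi\cdot\nabla\eta\,dz-\frac1s\int_{E\cap\{s<d<2s\}}\eta\,\xi\cdot\nu\,dz\,.
\]
The right-hand side is bounded as $s\to0$, which gives the first assertion. Then the restrictions of $\chi_E$ to the hyperplanes $\{d=t\}$ converge in $L^1_{loc}$ to its trace, as $t\to0$. The averages of $\xi\cdot\nu$ over $s<d<2s$ converge weakly$^*$ to $\beta$, by \eqref{eq:flux}. This proves \eqref{eq:leafbdry}. For any other set $F\subset\Pi$ of locally finite perimeter and $\eta\ge0$, the same argument gives \eqref{eq:leafbdry} with ``$\ge$''. Choosing $\eta=1$ on a ball containing $E\Delta F$, we obtain the minimality of $E$.

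Suppose that $\beta=1$, or that $\Hn^n(\de\Pi\cap\de^*E)=0$. Extended by $\beta\nu$ outside $\Pi$, the field $\xi$ is divergence-free in $\R^{n+1}$, and by \eqref{eq:leafbdry} it calibrates $E$ in the whole space. So $E$ is perimeter minimizing, and by Theorem \ref{thm:minsets}(i) it is flat with normal $\nu$. Subtracting \eqref{eq:flux} from \eqref{eq:leafbdry}, with test function $\eta(\cdot/R)$ and $R\to\infty$, we get $(1-\beta)R^n=O(R^{n-1})$. Hence $\beta=1$.

The same argument applies to $\Pi\setminus E$ and $-\xi$. This settles the case $|\beta|=1$. It also shows that for $|\beta|<1$ the trace of $\chi_E$ on $\de\Pi$ is not constant. This trace is locally constant outside $M$, so the closed set $M\cap\de\Pi$ disconnects $\de\Pi$. Thus it has positive $\Hn^{n-1}$-measure, and Theorem \ref{thm:DM}(i) gives a regular point.
\end{proof}

For a field $\xi$ with $|\xi|\le1$, defined on an open set $V\subset\R^{n+1}$, we define the \emph{excess}
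\[
\exc(\xi;z,r):=\min_{|e|=1}\frac1{r^{n+1}}\int_{V\cap B_r(z)}(1-\xi\cdot e)=\frac1{r^{n+1}}\bigg(|V\cap B_r(z)|-\Big|\int_{V\cap B_r(z)}\xi\,\Big|\bigg)\,.
\]
It is jointly continuous in $z$, in $r$, in $V$ with respect to convergence in measure, and in $\xi\chi_V$ with respect to weak$^*$ convergence. The quantity $r^{n+1}\exc(\xi;z,r)$ increases with the ball. We shall also use that $|\xi-e|^2\le2(1-\xi\cdot e)$.

\begin{lem}[Gap lemma]\label{lem:gap}
Let $|\beta|<1$. There is $\e_0=\e_0(n,\beta)>0$ such that every foliated field $\xi$ of flux $\beta$, with $\exc(\xi;0,R)\le\e_0$ for all $R\ge1$, is a constant unit vector.
\end{lem}

\begin{proof}
Let $E$ be a leaf, $e$ a unit vector and $\eta\ge0$. By \eqref{eq:leafbdry}, \eqref{eq:flux} and the divergence theorem,
\begin{gather*}
\int_{\Pi\cap\de^*E}\eta(1-\nu_E\cdot e)\,d\Hn^n=\int_E(\xi-e)\cdot\nabla\eta\,dz-(\beta-e\cdot\nu)\int_{\de\Pi\cap\de^*E}\eta\,d\Hn^n,\\
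(\beta-e\cdot\nu)\int_{\de\Pi}\eta\,d\Hn^n=\int_\Pi(\xi-e)\cdot\nabla\eta\,dz\,.
\end{gather*}
Hence the first integral is at most $2\int_\Pi|\xi-e||\nabla\eta|$. Let $z\in\de\Pi$ be a regular point of $E$, and let $R\ge1+|z|$. Take $\eta=1$ on $B_{2R}$ and supported in $B_{3R}$, and let $e$ be optimal for $\exc(\xi;0,3R)$. We obtain
\[
\int_{\Pi\cap\de^*E\cap B_R(z)}(1-\nu_E\cdot e)\,d\Hn^n\le C\sqrt{\e_0}\,R^n .
\]
If $\e_0$ is small, Theorem \ref{thm:DM}(ii) applies. Letting $R\to\infty$, we find that $\nu_E$ is constant. So every leaf $E$ is flat, with a normal $e_E$ satisfying $e_E\cdot\nu=\beta$.

If the boundaries of two leaves $E,F$ meet in $\Pi$, then $e_E=e_F$. Indeed, if $e_E\ne\pm e_F$, then $E\cap F$ is a leaf that is not flat. If $e_E=-e_F$, then $F=\Pi\setminus E$, and adding the two identities \eqref{eq:leaf} gives $|D\chi_E|=0$ in $\Pi$. Hence each $z\in\Pi$ determines a unique normal $e(z)$. It depends continuously on $z$, since \eqref{eq:leaf} passes to the limit.

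If $e_E-\beta\nu$ and $e_F-\beta\nu$ were not parallel, then $e_E,e_F,\nu$ would be linearly independent, and the two boundaries would meet in $\Pi$. So $e(z)$ takes at most two values, and is therefore constant. We conclude by \eqref{eq:lebesgue}.
\end{proof}

\begin{lem}\label{lem:somewhere}
Let $|\beta|<1$, and let $\xi$ be a field of flux $\beta$ with at least one leaf. Then $\inf\{\exc(\xi;z,r):z\in\de\Pi,\ r>0\}=0$.
\end{lem}

\begin{proof}
Blow up $\xi$ at a regular point of the leaf on $\de\Pi$. By the continuity of the excess, it suffices to prove the statement for the weak$^*$ limit. So we may assume that $F=\Pi\cap\{z\cdot e<0\}$ is a leaf of $\xi$, where $e\cdot\nu=\beta$. The constant field $e$ has the same flux and the same leaf. By \eqref{eq:leafbdry} and \eqref{eq:flux},
\[
\int_F(e-\xi)\cdot\nabla\eta\,dz=\int_{\Pi\setminus F}(e-\xi)\cdot\nabla\eta\,dz=0
\]
for all compactly supported Lipschitz functions $\eta$ on $\R^{n+1}$. Choose $\eta=(s-|z\cdot e|)_+\psi^2$, where $\psi$ is a cut-off function equal to $1$ on $B_1$. Setting $Q_s=\Pi\cap\{|z\cdot e|<s\}$ and subtracting the two identities, we get
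\[
I:=\int_{Q_s}\psi^2(1-\xi\cdot e)\,dz\le2s\int_{Q_s}\psi|\nabla\psi||e-\xi|\,dz\le Cs^{3/2}I^{1/2}.
\]
Thus $I\le Cs^3$. For small $s$ there are at least $cs^{1-n}$ disjoint balls of radius $s$ in $B_1$ with centres on $\de\Pi\cap e^\perp$. On one of them the integral of $1-\xi\cdot e$ is at most $Cs^{n+2}$, so the excess is at most $Cs$.
\end{proof}

\subsection{Flatness of the blow-ups}

Let $\Omega$ and $u$ be as in Theorem \ref{thm:fatou}. We call $x\in\de^*\Omega$ \emph{good} if $\omega^s(B_r(x))=o(r^{n-1})$ and $x$ is a Lebesgue point of $\beta_u$ with respect to $\Hn^{n-1}\res\de^*\Omega$. Almost every point of $\de^*\Omega$ is good. Given a good point $x$ and $r_k\to0$, we write
\[
\nu=\nu_\Omega(x),\qquad\beta=\beta_u(x),\qquad\Omega_k=\frac{\Omega-x}{r_k},\qquad u_k(y)=\frac{u(x+r_ky)}{r_k}\,.
\]
We denote by $N_k$, $H_k$ and $\omega_k$ the corresponding Gauss maps, mean curvatures and boundary measures, and we set $L=\nu^\perp\subset\R^n$. Then $\Omega_k\times\R\to\Pi$ locally in measure, $\|H_k\|_\infty\to0$ and $\omega_k\rightharpoonup\Hn^{n-1}\res L$. A \emph{blow-up} at $x$ is a weak$^*$ limit $\xi$ of $N_k\chi_{\Omega_k\times\R}$.

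\begin{lem}\label{lem:blowup}
Every blow-up $\xi$ at a good point is a foliated field of flux $\beta$. For any $c_k\in\R$, a subsequence of the epigraphs
\[
E_k=\{(y,t)\in\Omega_k\times\R:\ t>u_k(y)-c_k\}
\]
converges locally in measure to $\emptyset$, to $\Pi$, or to a leaf of $\xi$. The constants $c_k$ can be chosen so that the limit is a leaf.
\end{lem}

\begin{proof}
Identity \eqref{eq:flux} follows from the first assertion of Lemma \ref{lem:GG}. Let $G_k$ be the graph of $u_k-c_k$. Apply the divergence theorem in $E_k$ to the field $\eta\zeta_jN_k$, where $\zeta_j$ satisfies \eqref{eq:cutoff} for $\Omega_k$, and let $j\to\infty$. For $\eta\in C^1_c(\R^{n+1})$, $\eta\ge0$, this gives
\[
\int_{G_k}\eta\,d\Hn^n\le\int_{E_k}(N_k\cdot\nabla\eta+H_k\eta)\,dz+\int\eta\,d\omega_k\,dt\,.
\]
Since $\zeta_j\chi_{E_k}\to\chi_{E_k}$, we also have $|D\chi_{E_k}|\le\Hn^n\res G_k+\omega_k\otimes dt$. Therefore
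\begin{equation}\label{eq:almost}
\int\eta\,d|D\chi_{E_k}|\le\int_{E_k}(N_k\cdot\nabla\eta+H_k\eta)\,dz+2\int\eta\,d\omega_k\,dt\,.
\end{equation}
So the sets $E_k$ have locally bounded perimeters, and every limit satisfies \eqref{eq:leaf}.

It remains to produce a limit whose boundary passes through a given $z=(y,t)\in\Pi$. Fix a ball $B=B_{2\rho_0}(y)\subset\R^n$ at positive distance from $L$. Then $\omega_k(B)\to0$ and $|B\setminus\Omega_k|\to0$. By the weak type estimate for the maximal function of $\omega_k\res B$, there are $y_k\in\Omega_k$ with $y_k\to y$, and $\delta_k\to0$, such that
\[
\omega_k(B_\rho(y_k))\le\delta_k\rho^n\qquad\text{for all }\rho<\rho_0\,.
\]
Choose $c_k$ so that $z_k=(y_k,t)\in G_k$, and set $m(\rho)=|E_k\cap B_\rho(z_k)|$. By \eqref{eq:almost} and the isoperimetric inequality, for almost every $\rho<\rho_0$,
\[
c\,m(\rho)^{\frac n{n+1}}\le P(E_k\cap B_\rho(z_k))\le2m'(\rho)+C\big(\delta_k+\|H_k\|_\infty\big)\rho^{n+1}.
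\]
Thus, for a small $a=a(n)>0$ and all large $k$, the bound $m(\rho)\ge a\rho^{n+1}$ implies $m'(\rho)>(n+1)a\rho^n$. This bound holds strictly for small $\rho$, because $G_k$ is smooth. So it holds for all $\rho<\rho_0$. The same argument applies to the subgraph. Hence, for any limit $E$, both $E$ and $\Pi\setminus E$ have positive measure in every ball centred at $z$.
\end{proof}

\begin{prop}\label{prop:flat}
At almost every $x\in\de^*\Omega$, every blow-up is a constant unit vector $e$ with $e\cdot\nu=\beta$, and $N_k\to e$ locally in measure. In particular, $Tu\cdot\nu_\Omega(x)$ has approximate limit $\beta_u(x)$ at $x$. If $\Omega$ is Lipschitz, the convergence $N_k\to e$ is locally uniform in $\Pi$.
\end{prop}

\begin{proof}
At a good point with $|\beta|=1$ every blow-up equals $\beta\nu$, by Lemmas \ref{lem:blowup} and \ref{lem:leaves} and by \eqref{eq:lebesgue}. We now consider the good points with $|\beta|<1$.

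\emph{Step 1.} We claim that $\liminf_{r\to0}\exc(N;x,r)=0$ at almost all of them. Otherwise there are $\delta>0$ and a set $S$ of such points, of positive measure, on which $\exc(N;\cdot,r)\ge\delta$ for all $r<\delta$. Let $\xi$ be a blow-up at a point $x\in S$ where $S$ has full density in $\de^*\Omega$. Each point of $L$ is a limit of points of $(S-x)/r_k$, and $\xi$ does not depend on $t$. Hence $\exc(\xi;z,r)\ge\delta$ for all $z\in\de\Pi$ and $r>0$. This contradicts Lemma \ref{lem:somewhere}.

\emph{Step 2.} At a point where the lower limit is zero, the limit is zero. Otherwise, choose $\e\in(0,\e_0)$ smaller than the upper limit. Let $R_k\to0$ with $\exc(N;x,R_k)\to0$, and let $r_k$ be the largest radius below $R_k$ at which the excess equals $\e$. Since $\e r_k^{n+1}\le R_k^{n+1}\exc(N;x,R_k)$, we have $R_k/r_k\to\infty$. A blow-up $\xi$ along $r_k$ thus satisfies $\exc(\xi;0,1)=\e$ and $\exc(\xi;0,R)\le\e$ for all $R\ge1$. This contradicts Lemma \ref{lem:gap}.

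So at almost every point each blow-up has zero excess in all balls centred at $0$. Hence it is a constant unit vector $e$, and $e\cdot\nu=\beta$ by \eqref{eq:flux}. Convergence in measure follows from $|N_k-e|^2=2(1-N_k\cdot e)$.

\emph{Step 3.} Let $\Omega$ be Lipschitz, with $\de\Omega$ differentiable at $x$. Then every compact subset of $\Pi$ lies in $\Omega_k\times\R$ for large $k$. Let $z_k\to z\in\Pi$, and let $E_k$ be the epigraph whose boundary contains $z_k$. By the divergence theorem applied to $N_k$, the sets $E_k$ are $(\Lambda,r_0)$-minimizers in a fixed ball around $z$, with $\Lambda=\sup_k\|H_k\|_\infty$. By Theorem \ref{thm:minsets}(ii) and Lemma \ref{lem:blowup}, any limit is a leaf of $e$ with $z$ on its boundary. It is flat with normal $e$, and so $N_k(z_k)=\nu_{E_k}(z_k)\to e$.
\end{proof}

When $|\beta|<1$, the vector $e$ could still depend on the sequence $r_k$. The next lemma shows that it can be read from the boundary values of $u$.

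\begin{lem}\label{lem:traces}
Let $x$ be a good point with $|\beta|<1$, and let $N_k\to e$ as in Proposition \ref{prop:flat}. Suppose that the epigraphs of $u_k-c_k$ converge, so that the functions $w_k=\arctan(u_k-c_k)$ converge locally in measure to a function $w$ on $\{y\cdot\nu<0\}$. Then
\[
w_k\Hn^{n-1}\res\de^*\Omega_k\rightharpoonup w\,\Hn^{n-1}\res L\,.
\]
\end{lem}

\begin{proof}
The limit of the epigraphs is trivial or flat, so $w$ is locally of bounded variation up to $L$. By \eqref{eq:trunc}, $w_k\in W^{1,1}(\Omega_k)$. Along a subsequence, the measures in the statement converge to $\tau\Hn^{n-1}\res L$ for a bounded function $\tau$. Let $e'$ be the horizontal part of $e$. By \eqref{eq:GG}, for $\eta\in C^1_c(\R^n)$,
\begin{align*}
\lim_k\int_{\Omega_k}\eta\,Tu_k\cdot\nabla w_k\,dy&=\beta\int_L\eta\tau\,d\Hn^{n-1}-\int_{\{y\cdot\nu<0\}}w\,e'\cdot\nabla\eta\,dy\\
&=\beta\int_L\eta(\tau-w)\,d\Hn^{n-1}+\int_{\{y\cdot\nu<0\}}\eta\,e'\cdot Dw\,.
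\end{align*}
By \eqref{eq:elementary}, $0\le|\nabla w_k|-Tu_k\cdot\nabla w_k\le1$. Hence a subsequence of $|\nabla w_k|\chi_{\Omega_k}dy$ converges to a measure whose restriction to $L$ is $\mu=\beta(\tau-w)\Hn^{n-1}\res L$.

Now repeat the computation with the constant field $\nu$ in place of $Tu_k$. It shows that the limit of $(\nu\cdot\nabla w_k)\chi_{\Omega_k}dy$ has restriction $(\tau-w)\Hn^{n-1}\res L$. The total variation of this measure is at most $\mu$. Thus $|\tau-w|\le|\beta||\tau-w|$, and so $\tau=w$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fatou}}

A function on a subset of a boundary is \emph{countably Lipschitz} if, up to an $\Hn^{n-1}$-null set, its domain is a countable union of sets on which it is Lipschitz. We have to show that the trace of $u$ has this property where $|\beta_u|<1$. We first treat a special case.

\begin{lem}\label{lem:rellich}
Let $D$ be a bounded Lipschitz domain, and let $v$ be a bounded solution of $\dv Tv=0$ in $D$ with $|\beta_v|\le b<1$ on $\de D$. Then the trace of $v$ is countably Lipschitz.
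\end{lem}

\begin{proof}
Let $b'=(1+b)/2$ and $\delta=(1-b'^2)/4$. By Proposition \ref{prop:flat}, almost every $x\in\de D$ has the following property. If coordinates $y=(y',y_n)$ are chosen with $e_n$ close enough to $-\nu_D(x)$, and $h>0$ is small, then
\begin{equation}\label{eq:cone}
C_x:=\{y:\delta|y'-x'|<y_n-x_n<h\}\subset D,\qquad |Tv\cdot e_n|\le b'\ \text{ in }C_x\,.
\end{equation}
Countably many choices of the coordinates and of $h$ suffice. So we may restrict ourselves to a nonempty set $S\subset\de D\cap B_{h/8}$ on which \eqref{eq:cone} holds for one such choice. Define
\[
g(y')=\inf_{x\in S}\big(x_n+2\delta|y'-x'|\big)\,.
\]
This function is $2\delta$-Lipschitz. The cones $C_x$ cover the region $\{g(y')<y_n\le h/2\}$ and the compact set $K=\{g(y')\le y_n=h/2\}$. Since $S$ does not meet $D$, it lies in the graph of $g$.

Let $W=\sqrt{1+|\nabla v|^2}$. The field $Y=We_n-(\de_nv)\,Tv$ is divergence-free, because $\de_nW=Tv\cdot\nabla\de_nv$. Since $\de_nv=W\,Tv\cdot e_n$, in the cones we have
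\[
Y\cdot(-\nabla g,1)\ge W(1-b'^2-2\delta)=2\delta W\,.
\]
For $0<s<h/4$, the divergence theorem in $\{g(y')+s<y_n<h/2\}$ gives
\[
2\delta\int_{\{|y'|<h/8\}}W\big(y',g(y')+s\big)\,dy'\le\int_KW\,d\Hn^{n-1}<\infty\,.
\]
So the functions $v(y',g(y')+s)$ are bounded in $W^{1,1}(\{|y'|<h/8\})$. As $v\in W^{1,1}(D)$ by \eqref{eq:trunc}, they converge to the trace of $v$ on the graph of $g$, which is therefore a $BV$ function of $y'$. Such a function is countably Lipschitz, by \cite[Theorem 3.83]{AFP} and \cite[3.1.8]{Fed}. Almost everywhere on $S$ it agrees with the trace of $v$ on $\de D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fatou}]
Where $|\beta_u|=1$, Proposition \ref{prop:flat} gives $e=\beta\nu$, which is case (a). Let $Z$ be the set of good points with $|\beta_u|<1$ at which Proposition \ref{prop:flat} holds. By \eqref{eq:trunc} the function $\arctan u$ has a trace. So $u$ has an approximate limit $f\in[-\infty,\infty]$ almost everywhere on $\de^*\Omega$.

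\emph{Step 1.} We show that $f$ is finite almost everywhere on $Z$. Otherwise, let $x\in Z$ be a point where, say, $\{f=+\infty\}$ has full density in $\de^*\Omega$. By Lemma \ref{lem:blowup}, choose $c_k$ so that the epigraphs converge to a leaf $E$. It is flat with a normal $e\ne\pm\nu$, so its trace on $\de\Pi$ is not empty. On the other hand, Lemma \ref{lem:traces} gives $w=\pi/2$ on $L$, which means that this trace is empty.

\emph{Step 2.} We show that $f$ is countably Lipschitz on $Z$. By exhaustion, it suffices to prove that each Borel set $S\subset Z$ of positive measure has a subset of positive measure on which $f$ is Lipschitz. Reducing $S$, we may assume that $f$ is bounded on $S$, that $|\beta_u|<b_1<1$ on $S$, and that $S$ lies in a $C^1$ hypersurface whose oriented normal equals $\nu_\Omega$ on $S$. We place the origin at a point of $S$ where $S$ has full density, both in $\de^*\Omega$ and in this hypersurface. We take $\nu_\Omega(0)=-e_n$, and write the hypersurface as $\{y_n=g(y')\}$, with $g(0)=0$ and $\nabla g(0)=0$.

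Fix $b\in(b_1,1)$ and a small $\e>0$. For small $r$ and $a\in(\e,2\e)$, consider the thin Lipschitz domain
\[
D=\{y:\ |y'|<r,\ g(y')<y_n<ar\}\,.
\]
If $r$ is small enough, then $\omega(D)+\|H\|_\infty|D|\le\e r^{n-1}$, because $D$ does not meet $S$. Moreover, the bottom of $D$ lies in $S$ up to a set of measure $\e r^{n-1}$. By Proposition \ref{prop:flat} at the origin and Fubini's theorem, we can choose $a$ so that the top of $D$ lies in $\Omega\cap\{|Tu\cdot e_n|\le b_1\}$, up to a set of the same measure. Let $G_0$ be the part of the bottom lying in $S$. Let $G_1$ be a large compact subset of the part of the top just described, and put $G=G_0\cup G_1$. Then, with a dimensional constant $C$,
\[
\Hn^{n-1}(\de D\setminus G)\le C\e r^{n-1}.
\]

Define a bounded function $\psi$ on $\de D$ by $\psi=f$ on $G_0$, $\psi=u$ on $G_1$, and $\psi=0$ elsewhere. Let $v\in BV(D)$ minimize
\[
\int_D\sqrt{1+|Dv|^2}+b\int_{\de D}|v-\psi|\,d\Hn^{n-1}.
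\]
This functional is a convex combination of the area and of the relaxed Dirichlet functional, so it is lower semicontinuous \cite[Chapter 14]{G84}. By truncation, a bounded minimizer exists. By Theorem \ref{thm:interior} it solves $\dv Tv=0$. Taking one-sided variations and using Lemma \ref{lem:GG}, we find for all $\eta\in C^1(\R^n)$
\[
\int_{\de D}\beta_v\eta+b\int_{\de D\cap\{v\ne\psi\}}\sign(v-\psi)\,\eta+b\int_{\de D\cap\{v=\psi\}}|\eta|\ge0\,.
\]
By density this holds for all $\eta\in L^1(\de D)$. Hence
\begin{equation}\label{eq:friction}
|\beta_v|\le b\ \text{ on }\de D,\qquad\beta_v=b\sign(\psi-v)\ \text{ on }\de D\cap\{v\ne\psi\}\,.
\end{equation}
By Lemma \ref{lem:rellich}, the trace of $v$ is countably Lipschitz.

We now compare $u$ and $v$ in the open set $U=\Omega\cap D$. It has finite perimeter, and $\theta(U)\le\min\{\theta(\Omega),\theta(D)\}$. So its inner perimeter is finite, and
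\[
\omega_U\le\Hn^{n-1}\res\de D+\omega\res D\,.
\]
Up to a null set, $G\subset\de^*U$ and $\nu_U=\nu_D$ on $G$. By Proposition \ref{prop:flat}, the weak normal traces $\beta_u^U,\beta_v^U$ relative to $U$ are approximate limits. Therefore $|\beta^U_u|\le b_1$ and $\beta_v^U=\beta_v$ almost everywhere on $G$.

Let $\Psi_s(t)=\max\{-1,\min\{t/s,1\}\}$. Since $v$ is bounded, $\Psi_s(u-v)\in W^{1,1}(U)$ by \eqref{eq:trunc}. Applying \eqref{eq:GG} in $U$ to $Tu$ and to $Tv$, we get
\begin{align*}
0&\le\int_U(Tu-Tv)\cdot\nabla\Psi_s(u-v)\,dy\\
&\le\int_G(\beta_u^U-\beta_v)\Psi_s(\psi-v)\,d\Hn^{n-1}+2\omega_U(\de U\setminus G)+\|H\|_\infty|D|\,.
\end{align*}
We let $s\to0$ and use \eqref{eq:friction} to obtain
\[
(b-b_1)\,\Hn^{n-1}\big(G\cap\{v\ne\psi\}\big)\le C\e r^{n-1}.
\]
If $\e$ was chosen small with respect to $b-b_1$, then $v=f$ on a subset of $G_0$ of positive measure. This completes Step 2.

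\emph{Step 3.} By Step 2 and the rectifiability of $\de^*\Omega$, at almost every $x\in Z$ the function $f$ is approximately differentiable along $\de^*\Omega$, with some gradient $q\in L$. Let $e$ be any blow-up at such a point. Take $c_k=f(x)/r_k$, and pass to a subsequence along which the epigraphs converge to a set $E$. By Lemma \ref{lem:traces}, $w(y)=\arctan(q\cdot y)$ on $L$. Hence $E$ is neither $\emptyset$ nor $\Pi$. So it is flat with normal $e$, and its trace on $\de\Pi$ is $\{t>q\cdot y\}$. It follows that the component of $e$ parallel to $\de\Pi$ is a positive multiple of $(q,-1)$. Since $|e|=1$ and $e\cdot\nu=\beta$,
\[
e=\beta\nu+\sqrt{1-\beta^2}\;\frac{(q,-1)}{\sqrt{1+|q|^2}}\,.
\]
Thus the blow-up at $x$ is unique, and $N$ has approximate limit $e$ at $x$. The last component of $e$ is negative, so $\nabla u$ has the finite approximate limit
\[
\nabla u(x)=q+\beta\,\sqrt{\frac{1+|q|^2}{1-\beta^2}}\;\nu\,.
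\]
This is case (b). Finally, if $\Omega$ is Lipschitz, the uniqueness of the blow-up and the locally uniform convergence in Proposition \ref{prop:flat} give the nontangential limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{Anz} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, \emph{Ann. Mat. Pura Appl.} 135 (1983), 293--318.

\bibitem{BBG} L. Beck, M. Bul\'\i\v{c}ek and F. Gmeineder, On a Neumann problem for variational functionals of linear growth, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 21 (2020), 695--737.

\bibitem{CDLP} M. Carriero, G. Dal Maso, A. Leaci and E. Pascali, Relaxation of the non-parametric Plateau problem with an obstacle, \emph{J. Math. Pures Appl.} 67 (1988), 359--396.

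\bibitem{CLT} G.-Q. Chen, Q. Li and M. Torres, Traces and extensions of bounded divergence-measure fields on rough open sets, \emph{Indiana Univ. Math. J.} 69 (2020), 229--264.

\bibitem{CR} P. Collin and H. Rosenberg, Asymptotic values of minimal graphs in a disc, \emph{Ann. Inst. Fourier} 60 (2010), 2357--2372.

\bibitem{CF} P. Concus and R. Finn, On capillary free surfaces in the absence of gravity, \emph{Acta Math.} 132 (1974), 177--198.

\bibitem{DCP} E. De Giorgi, F. Colombini and L. C. Piccinini, \emph{Frontiere orientate di misura minima e questioni collegate}, Scuola Normale Superiore, Pisa, 1972.

\bibitem{DM} G. De Philippis and F. Maggi, Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law, \emph{Arch. Ration. Mech. Anal.} 216 (2015), 473--568.

\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Finn} R. Finn, \emph{Equilibrium Capillary Surfaces}, Springer, 1986.

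\bibitem{Gia} M. Giaquinta, On the Dirichlet problem for surfaces of prescribed mean curvature, \emph{Manuscripta Math.} 12 (1974), 73--86.

\bibitem{G78} E. Giusti, On the equation of surfaces of prescribed mean curvature. Existence and uniqueness without boundary conditions, \emph{Invent. Math.} 46 (1978), 111--137.

\bibitem{G84} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.

\bibitem{GHL} C. Gui, Y. Hu and Q. Li, On smooth interior approximation of sets of finite perimeter, arXiv:2210.11734.

\bibitem{JK} D. Jerison and C. Kenig, The Neumann problem on Lipschitz domains, \emph{Bull. Amer. Math. Soc.} 4 (1981), 203--207.

\bibitem{LSa} G. P. Leonardi and G. Saracco, The prescribed mean curvature equation in weakly regular domains, \emph{NoDEA Nonlinear Differential Equations Appl.} 25 (2018), no.~9.

\bibitem{LSb} G. P. Leonardi and G. Saracco, Two examples of minimal Cheeger sets in the plane, \emph{Ann. Mat. Pura Appl.} 197 (2018), 1511--1531.

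\bibitem{LSc} G. P. Leonardi and G. Saracco, Rigidity and trace properties of divergence-measure vector fields, \emph{Adv. Calc. Var.} 15 (2022), 133--149.

\bibitem{Mag} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Nit} J. C. C. Nitsche, On new results in the theory of minimal surfaces, \emph{Bull. Amer. Math. Soc.} 71 (1965), 195--270.

\bibitem{Pre} D. Preiss, Geometry of measures in $\R^n$: distribution, rectifiability, and densities, \emph{Ann. of Math.} 125 (1987), 537--643.

\bibitem{Sar} G. Saracco, Weighted Cheeger sets are domains of isoperimetry, \emph{Manuscripta Math.} 156 (2018), 371--381.

\bibitem{Sch} T. Schmidt, Strict interior approximation of sets of finite perimeter and functions of bounded variation, \emph{Proc. Amer. Math. Soc.} 143 (2015), 2069--2084.

\bibitem{Tam} L.-F. Tam, On existence criteria for capillary free surfaces without gravity, \emph{Pacific J. Math.} 125 (1986), 469--485.

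\end{thebibliography}

\end{document}
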